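\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\par\noindent\underline{Proof}: }{\hfill$\square$\par\vskip10pt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bF}{\mathbf{F}}
\begin{document}
\title{The structure of almost strategy-proof rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Alcalde-Unzu and Vorsatz proved that if each agent may hold any ranking that respects her own list of fixed comparisons, then every strategy-proof rule is dictatorial or has range 2. We prove a quantitative form of their theorem that holds uniformly over all such domains. If a rule over $m$ alternatives differs from each of these strategy-proof rules at a fraction at least $\varepsilon$ of the profiles, then the expected number of agents who gain by swapping two adjacent alternatives is at least $\varepsilon^2/m^C$, where $C$ is an absolute constant. The bound depends neither on the number of agents nor on the fixed comparisons. The exponent 2 is optimal, and some polynomial loss in $m$ is unavoidable. It follows that, on any strict preference domain, a rule that is rarely manipulable is close to a two-step rule whose subrules are dictatorial or strategy-proof of range 2.

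\medskip
\noindent\textit{JEL-Numbers:} D70, D71.
\end{abstract}

\section{Introduction}

A planner often knows how an agent compares certain alternatives: a candidate likes her own victory best, or a juror has a declared bias. If nothing else is known, the agent's preference domain consists of all rankings that respect these comparisons. Alcalde-Unzu and Vorsatz \cite{AUV} call such domains \emph{non-conditional}. Their main theorem says that this kind of information offers no escape from the Gibbard-Satterthwaite impossibility \cite{Gib,Sat}, even if it differs from agent to agent: a strategy-proof rule must still be dictatorial or have range 2.

The theorem guarantees a single profile at which some lie is profitable. A planner might accept a rule whose manipulations are exponentially rare or hard to find, and the theorem does not exclude such rules. For unrestricted preferences they are excluded by the quantitative theorems of Friedgut, Kalai, Keller and Nisan \cite{FKKN}, Isaksson, Kindler and Mossel \cite{IKM}, and Mossel and R\'acz \cite{MR}. The last of these shows that a rule at distance $\varepsilon$ from the strategy-proof rules is manipulable at a fraction at least $\varepsilon^{15}/(10^{39}n^{67}m^{166})$ of the profiles, where $n$ and $m$ are the numbers of agents and alternatives.

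Our objective is a bound of this kind for every product of non-conditional domains. We show that the expected number of agents who can manipulate is at least $\varepsilon^2/m^C$. This remains true if the only lies considered are swaps of two alternatives that are adjacent in the agent's true ranking.

To see what is at stake, let agent 1 choose between $b$ and $c$, and let agent 2 choose between that alternative and $a$. Agent 1 can gain from a lie only if agent 2 ranks $a$ between $b$ and $c$. On the unrestricted domain this happens with probability $1/3$. On a non-conditional domain it can happen with probability $1/m$, while the rule stays far from being strategy-proof. On a suitable conditional domain it happens with exponentially small probability, although the exact impossibility still holds there. So a polynomial bound does not follow from the exact impossibility. Nor does the method of \cite{MR} carry over directly, since it exploits the fixed correlation between two comparisons of a uniformly random ranking. Once some comparisons are fixed, others can be almost perfectly correlated or exponentially unlikely.

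We contribute in three ways. First, we strengthen the theorem of \cite{AUV} to a bound that is uniform over all non-conditional domains, common or personalized. Second, this bound has the optimal exponent of $\varepsilon$ and does not deteriorate with $n$. Third, we show that the two-step description of strategy-proof rules in \cite{AUV} holds approximately for rules that are rarely manipulable.

Section 2 states the theorem and discusses its sharpness. Section 3 turns to conditional domains, and Section 4 concludes. The proof of the theorem and the calculations for the examples are in the Appendix.

\section{Impossibility result}

Let $N=\{1,\dots,n\}$ be the set of agents and $X$ a set of $m\geq3$ alternatives. Agent $i$ has a ranking (linear order) $R_i$ of $X$, with strict part $P_i$, that belongs to a nonempty preference domain $\cR_i$. The set of profiles is $\cD=\cR_1\times\dots\times\cR_n$. The domain $\cR_i$ is \emph{non-conditional} if it is the set of all linear extensions of a partial order, and \emph{conditional} otherwise. A pair of alternatives is \emph{free} for $i$ if $\cR_i$ contains rankings that order it in both ways.

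A \emph{rule} is a function $f:\cD\to X$. Agent $i$ \emph{manipulates} $f$ at $R$ via $R_i'\in\cR_i$ if $f(R_i',R_{-i})\,P_i\,f(R)$, and $f$ is \emph{strategy-proof} (SP) if no agent ever does so. A rule is \emph{dictatorial} if it always selects some fixed agent's best alternative in its range. Constant rules are thus dictatorial.

\begin{proposition}\label{old}
(Alcalde-Unzu and Vorsatz \cite{AUV}) If all $\cR_i$ are non-conditional, then every SP rule is dictatorial or has range 2.
\end{proposition}

Unless stated otherwise, probabilities refer to a profile drawn uniformly from $\cD$. Define
$$\varepsilon(f)=\min\{\Pr[f(R)\neq g(R)] : g\text{ is dictatorial or is SP of range 2}\}.$$
Let $M_i(f)$ be the probability that agent $i$ manipulates $f$ via some $R_i'\in\cR_i$ that differs from $R_i$ by a swap of two adjacent alternatives. Then $M(f)=\sum_iM_i(f)$ is the expected number of agents who have such a manipulation.

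\begin{theorem}\label{new}
There is an absolute constant $C$ such that, for all $n$, all $m\ge3$, all non-conditional domains $\cR_1,\dots,\cR_n$ and all rules $f$,
$$M(f)\;\geq\;\frac{\varepsilon(f)^2}{m^C}.$$
\end{theorem}

Proposition \ref{old} is the case $M(f)=0$, and it is not used in the proof. The theorem implies that a fraction at least $\varepsilon(f)^2/(nm^C)$ of the profiles is manipulable. It also implies that a random adjacent swap by a random agent is admissible and profitable with probability at least $\varepsilon(f)^2/(nm^{C+1})$.

The polynomial dependence on $m$ matters in applications. One of those in \cite{AUV} is the assignment of a prize to one of $n$ agents, each of whom ranks herself first. Here $m=n$, and Theorem \ref{new} shows that a rule far from the SP rules is manipulable at an inverse polynomial fraction of the $((n-1)!)^n$ profiles.

The bound cannot grow with $n$, because adding agents whom the rule ignores changes neither side. The next two examples concern $\varepsilon$ and $m$.

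\begin{example}\label{ex1}
\emph{Let $X=\{a,b,c\}$, let preferences be unrestricted, and divide the agents into two groups of size $k\geq3$. Select $b$ if the whole first group prefers $b$ to $a$. Failing that, select $c$ if the whole second group prefers $c$ to $a$. Otherwise select $a$. Then $\varepsilon(f)\geq2^{-k-1}$ and $M(f)\leq2k\,4^{-k}$. Hence the exponent 2 cannot be lowered, even for $m=3$.}\hfill$\square$
\end{example}

\begin{example}\label{ex2}
\emph{Let $m\geq4$ be even. Agent 1 has two rankings, which differ by an adjacent swap of $b$ and $c$. Agent 2 has a fixed ranking of $X\setminus\{a\}$, with $b$ in place $m/2$ and $c$ in place $m/2+1$, and may insert $a$ anywhere. Both domains are non-conditional. For the rule described in the Introduction, $\varepsilon(f)\geq1/8$ and $M(f)\leq1/m$. Hence a polynomial loss in $m$ is necessary.}\hfill$\square$
\end{example}

\section{Almost SP rules in conditional domains}

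Any strict preference domain can be partitioned into non-conditional \emph{cells}. In \cite{AUV} this is done by asking the agent about certain pairs of alternatives. Fix such a partition for each agent. A \emph{two-step rule} first elicits the cell of every agent and then applies, on the product of these cells, a subrule that is dictatorial or SP of range 2. By Proposition \ref{old}, all SP rules have this form. Theorem \ref{new} extends the description to rules that are rarely manipulable.

\begin{corollary}\label{cor}
Let the $\cR_i$ be arbitrary strict preference domains, partitioned into non-conditional cells. Let profiles follow any distribution that is uniform conditional on each product of cells, and compute $M(f)$ under this distribution. Then for every rule $f$ there is a two-step rule $g$ such that
$$\Pr[f(R)\neq g(R)]\leq\sqrt{m^C M(f)}.$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{new} to the restriction of $f$ to each product of cells, and let $g$ be a nearest dictatorial rule or SP rule of range 2 there. A manipulation of a restriction is a manipulation of $f$. Averaging over the products of cells and using the concavity of the square root gives the bound.
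\end{proof}

The error does not depend on the number of cells, and the agents' cells may be correlated. As in \cite{AUV}, the two-step form is a necessary condition only, since a two-step rule may be manipulable in its first step.

One might expect Theorem \ref{new} itself to hold on every domain on which the exact impossibility holds. This is false.

\begin{example}\label{ex3}
\emph{Keep agent 1 and the rule of Example \ref{ex2}. Let $\cR_2$ consist of all rankings with $b$ immediately above $c$ and, for each ordered pair of distinct alternatives, one ranking that begins with that pair. Every SP rule on this domain is dictatorial or has range 2. Yet $M(f)\leq m^2/(m-1)!$, while $\varepsilon(f)\geq1/5$ for large $m$.}\hfill$\square$
\end{example}

\section{Conclusion}

We have shown that on non-conditional domains a rule can be rarely manipulable only if it is close to a dictatorship or to an SP rule of range 2. The bound is the same whatever comparisons are fixed and however many agents there are.

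The closest exact results, apart from \cite{AUV}, are due to Khare and Storcken \cite{KS}, who study unanimous rules on domains given by personalized partial orders, and to Farace \cite{Far}. The latter characterizes, among common isometric domains, those on which Gibbard's deterministic and random theorems \cite{Gib,Gib77} hold. Neither addresses the frequency of manipulation. Our Lemma \ref{structure} is an approximate form of a decomposition that goes back to \cite{Gib77} and is explicit in \cite[Lemma 1]{Far}. The quantitative results \cite{FKKN,IKM,MR} concern unrestricted preferences, and we borrow from them the device of conditioning on all agents' comparisons of one pair. On that domain, \cite{FKKN} obtains a fraction of manipulable profiles of order $\varepsilon^2/n$ for neutral rules with three alternatives, and \cite{MR} treats all rules by permuting four adjacent alternatives. Theorem \ref{new} gives the order $\varepsilon^2/n$ for every rule and every fixed $m$, with a single swap.

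Some questions are not settled here. We have not computed $C$, and we claim no improvement on the exponent of $m$ in \cite{MR}. For fixed $m$, Theorem \ref{new} and Example \ref{ex1} differ by a factor of order $\log(1/\varepsilon)$. Finally, optimality in $n$ refers to the expected number of manipulators. We do not claim that the resulting factor $1/n$ for the fraction of manipulable profiles is optimal.

\section*{Appendix}

We write $A\lesssim B$ if $A\leq m^cB$ for an absolute constant $c$. Since $m\geq3$, this absorbs constant factors. An \emph{edge} of a preference domain is an unordered pair of its rankings that differ by one adjacent swap. Each ranking lies on at most $m-1$ edges. We write $\partial_e\varphi$ for the difference of the values of $\varphi$ at the endpoints of $e$. The \emph{wall} of a free pair is the set of edges that swap this pair. Four lemmas prepare the proof.

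\begin{lemma}\label{poincare}
Let $\cR$ be a non-conditional domain on at most $m$ objects. For every $\varphi:\cR\to\mathbb R$, we have $\Var\varphi\lesssim|\cR|^{-1}\sum_e(\partial_e\varphi)^2$.
\end{lemma}

This is a known result. Consider the lazy chain that picks a random pair of adjacent positions and swaps them if the result is a linear extension. It mixes in time polynomial in $m$, uniformly over all partial orders \cite{KK,BD}; the bound in \cite{Wil} is $O(m^3\log m)$. Its spectral gap is therefore inverse polynomial \cite[Section 12.2]{LP}, which is the assertion of the lemma.

The second lemma is a variant of Shepp's XYZ inequality \cite{She} and uses his lattice.

\begin{lemma}\label{xyz}
Let $\{a,b\}$ be free in a non-conditional domain, and let $t$ map each ranking to its best alternative in a nonempty set $O\subseteq X$. Then
$$\Pr[t=a\mid a\,P\,b]-\Pr[t=a\mid b\,P\,a]$$
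is at least the fraction of edges of the wall of $\{a,b\}$ on which $t$ changes.
\end{lemma}

\begin{proof}
Consider the maps $u:X\to\{1,\dots,\ell\}$ with $u_x\geq u_z$ whenever $x$ is fixed above $z$. Order them by the coordinates $-u_a$ and $u_x-u_a$, $x\neq a$. Each constraint bounds a coordinate or a difference of two coordinates, so these maps form a sublattice of $\mathbb Z^m$. So do those with $u_b\leq u_a$. The events $A=\{u_x<u_a\text{ for all }x\in O\setminus\{a,b\}\}$ and $\{u_b<u_a\}$ are decreasing. By the FKG inequality \cite{FKG}, decreasing events are nonnegatively correlated under the uniform distribution on a finite distributive lattice. Applied to the two lattices, it gives
$$\Pr[A\mid u_b<u_a]\geq\Pr[A\mid u_b\geq u_a],\qquad\Pr[A\mid u_b<u_a]\geq\Pr[A\mid u_b=u_a].$$
As $\ell\to\infty$, ties that are not imposed become negligible. The three conditions then induce the uniform distributions on the rankings with $a\,P\,b$, on those with $b\,P\,a$, and on the wall. If $a,b\in O$, the second inequality is the claim. Otherwise $t$ changes on no edge of the wall, and the claim follows from the first inequality if $a\in O$ and is trivial if $a\notin O$.
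\end{proof}

The third lemma is the directed Poincar\'e inequality of Fei and Ferreira Pinto \cite{FF}. We need it for biased coordinates, so we include a proof, whose sign computation is theirs. Here and below, ``increasing'' is meant weakly and $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{directed}
Let $s_1,\dots,s_n$ be independent nonconstant bits and $\sigma_i=s_i-\E s_i$. For a real function $H$ of $s$, let $\partial_iH=H|_{s_i=1}-H|_{s_i=0}$ and ${\cal E}(H)=\sum_i\|\sigma_i\min\{\partial_iH,0\}\|^2$. There is an increasing $G$ with $\|H-G\|^2\leq4{\cal E}(H)$.
\end{lemma}

\begin{proof}
Let $G$ minimize $\sqrt{{\cal E}(G)}+\frac12\|G-H\|$, and put $n_i=\min\{\partial_iG,0\}$. The gradient of ${\cal E}$ at $G$ is $2\sum_i\sigma_in_i$. For $i\neq j$,
$$\E[\sigma_in_i\,\sigma_jn_j]=\Var(s_i)\Var(s_j)\,\E[\partial_jn_i\,\partial_in_j]\geq0,$$
because $\partial_jn_i$ and $\partial_in_j$ both have the weak sign of $\partial_i\partial_jG$. If ${\cal E}(G)>0$, the gradient of $\sqrt{\cal E}$ at $G$ thus has norm at least 1, which contradicts minimality. So $G$ is increasing, and comparison with $H$ gives $\frac12\|G-H\|\leq\sqrt{{\cal E}(H)}$.
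\end{proof}

The fourth lemma settles the case of one agent. Call an edge \emph{bad} for $\varphi:\cR\to X$ if one of its endpoints manipulates via the other. On any other edge, the outcome either stays the same or passes from the swapped alternative that was higher to the one that was lower.

\begin{lemma}\label{one}
Let $\cR$ be non-conditional, and let $\varphi:\cR\to X$ have $\tau|\cR|$ bad edges. There is a nonempty $O\subseteq X$ such that $\Pr[\varphi\text{ does not select the best alternative in }O]\lesssim\tau$.
\end{lemma}

\begin{proof}
We claim that for each $c\in X$,
$$\min\{\Pr[\varphi=c],\ \Pr[c\,P\,\varphi]\}\leq\Lambda\tau,\qquad\text{where }\Lambda=2\sqrt2\,m^{3/2}.$$
Given the claim, take $O=\{c:\Pr[\varphi=c]>\Lambda\tau\}$. If $\varphi$ does not select the best alternative in $O$, then $\varphi\notin O$ or some $c\in O$ is preferred to $\varphi$. This has probability at most $m\Lambda\tau$. If $O$ is empty, then $m\Lambda\tau\geq1$ and any set will do.

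The vectors in $[0,1]^X$ that respect the fixed comparisons form a convex polytope. It is divided into simplices of volume $1/m!$, one for each ranking in $\cR$. Each edge corresponds to a common facet of area $\sqrt2/(m-1)!$. Let $B$ be the union of the closed facets of the bad edges. Let $U_1$ and $U_2$ be the unions of the open simplices on which $\varphi=c$ and $c\,P\,\varphi$, respectively.

Every segment from $U_2$ to $U_1$ meets $B$. Indeed, as $B$ is closed, we may assume that the segment crosses one facet at a time. It reverses each pair at most once. If it avoids $B$, every change of the outcome is therefore a step down in the initial ranking, and the outcome cannot reach $c$.

Let $B_t$ be the closed $t$-neighbourhood of $B$, with $0<t<1$. We use the localization lemma \cite{LS}, \cite[Lemma 2.1]{KLS}: if two lower semicontinuous integrable functions on $\mathbb R^m$ have positive integrals, then both have positive integrals along some segment, weighted by the $(m-1)$-th power of a nonnegative affine function. Suppose that both $U_k$ have volume greater than $(\sqrt m/t)\operatorname{vol}B_t$, and apply it to the functions $\mathbf 1_{U_k}-(\sqrt m/t)\mathbf 1_{B_t}$. The resulting segment meets both $U_k$, and hence meets $B$. Orient it so that the weight decreases, and let $z$ be its first point in $B$. One of the sets $U_k$ has no point before $z$, and it meets the segment in length at most $\sqrt m$. The set $B_t$ contains the piece of length $t$ that precedes $z$ or, if there is no room for it, the initial piece of length $t$ (the whole segment if that is shorter). In either case $B_t$ has at least $t/\sqrt m$ times the weight of this $U_k$, a contradiction. Letting $t\to0$, we obtain $\min_k\operatorname{vol}U_k\leq2\sqrt m\operatorname{area}B$, which is the claim.
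\end{proof}

\subsection*{Proof of Theorem \ref{new}}

From now on, $y$ denotes a subprofile $R_{-i}$. Applying Lemma \ref{one} to each $f(\cdot,y)$, we obtain for every $i$ a rule $f_i$ that agent $i$ cannot manipulate, such that
$$\delta:=\sum_i\Pr[f\neq f_i]\lesssim M(f).$$
The rule $f_i$ selects the best alternative of agent $i$ in her option set $O_i(y)=\{f_i(R_i,y):R_i\in\cR_i\}$. It suffices to prove that $\varepsilon^2\lesssim\delta$, where $\varepsilon=\varepsilon(f)$. The lemmas below hold for any non-conditional domains, any rule $f$ and any such family $(f_i)$. We will also use them on a subdomain.

In Part 1 we study how agents are pivotal between two given alternatives. In Part 2 we show that if $f$ is far from having range 2, then almost all influence comes from swaps that decide the outcome nearly regardless of the other agents, and that two groups of agents cannot both have many such swaps on different pairs. Part 3 combines these facts.

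Let $F_x$ and $F_{i,x}$ be the indicators of $f=x$ and $f_i=x$, and let $\bF$ and $\bF_i$ be the corresponding vectors in $\mathbb R^X$. Let $\E_i$ average over $R_i$, and put $Q_i=\Id-\E_i$. We use the orthogonal decomposition \cite{ES} of a function on $\cD$ into the components $\varphi^S=\prod_{i\in S}Q_i\prod_{i\notin S}\E_i\,\varphi$, $S\subseteq N$. Define
$$\Var_I\varphi=\sum_{S\cap I\neq\emptyset}\|\varphi^S\|^2,\qquad d_i^S=\|(\bF-\bF_i)^S\|^2.$$
Thus $2\Var_I\varphi$ is the mean square change of $\varphi$ when the rankings of the agents in $I$ are redrawn, and $\sum_{i,S}d_i^S=2\delta$.

\bigskip
{\it PART 1: One pair of alternatives}

Fix a pair $p=\{a,b\}$ and let $\kappa_p=\Pr[f\notin p]$. Let $s_i$ be the indicator of $b\,P_i\,a$, and put $\sigma_i=s_i-\E s_i$ and $w_i=\Var s_i$. Let $\Pi_i$ be the conditional expectation given $(s_i,R_{-i})$. Then $\Pi=\prod_i\Pi_i$ is the conditional expectation given $s=(s_i)_i$.

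Let $W_i$ be the wall of $p$ in $\cR_i$, with each edge oriented so that $\partial_es_i=1$. The symbol $\E_e$ denotes the average over $e\in W_i$. Define
$$\pi_i(e,y)=\partial_eF_{i,b}(y)=-\partial_eF_{i,a}(y),\qquad\alpha_i(e)=\E_y\,\pi_i(e,y).$$
We have $\pi_i(e,y)=1$ if $a,b\in O_i(y)$ and no element of $O_i(y)$ is ranked above the pair at $e$, and $\pi_i(e,y)=0$ otherwise. Define also the operators $L_i^e\varphi=\sigma_i\partial_e\varphi$ and $L_i=\E_eL_i^e$. If $p$ is not free for $i$, then $\sigma_i=0$; in that case $e$ is a dummy index and $\pi_i$, $L_i^e$ and $L_i$ are zero.

The edges of $W_i$ are disjoint. This fact and Lemma \ref{poincare}, applied to $s_i$, give
\begin{equation}\label{wall}
\frac{|W_i|}{2|\cR_i|}\leq w_i\lesssim\frac{|W_i|}{|\cR_i|},\qquad\text{and hence}\qquad\|L_i\varphi\|^2\leq\E_e\|L_i^e\varphi\|^2\lesssim\|\varphi\|^2.
\end{equation}
If $\E_i\varphi=0$, then $\Pi_i\varphi$ is $\sigma_i$ times a function of $R_{-i}$, which $L_i^e$ leaves unchanged. Therefore
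\begin{equation}\label{proj}
(\Id-L_i^e)\varphi=(\Id-L_i^e)(\Id-\Pi_i)\varphi\qquad\text{if }\E_i\varphi=0,
\end{equation}
and the same holds for $L_i$.

The next lemma says that $\pi_i(e,y)$ is approximately the sum of a function of $e$ and a function of the other agents' comparisons of $a$ and $b$. The point is that the errors have a small sum over all agents.

\begin{lemma}\label{structure}
There is a function $\Gamma$ on $\cD$ such that, with $r_i(e)=\sigma_i\big(\pi_i(e,\cdot)-\alpha_i(e)\big)-Q_i\Gamma$,
$$\|\Gamma-\Pi\Gamma\|^2+\sum_i\E_e\|r_i(e)\|^2\lesssim\delta.$$
\end{lemma}

\begin{proof}
Fix $S$ with $|S|\geq2$ and write $H=F_b^S$. If an edge $e$ of agent $i\in S$ swaps $x$ and $z$, then $\partial_e\bF_i$, and hence $\partial_e\bF_i^S$, takes values on the line spanned by the difference of the unit vectors of $x$ and $z$. The lines of two different pairs form an angle of at least $60^\circ$. So for distinct $i,j\in S$, for $e\in W_i$, and for any edge $e'\notin W_j$ of agent $j$,
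$$|\partial_e\partial_{e'}\bF_i^S|^2\leq\tfrac43\,|\partial_e\partial_{e'}(\bF_i^S-\bF_j^S)|^2.$$
The subsets of $\cR_j$ on which $s_j$ is constant are non-conditional. Applying Lemma \ref{poincare} to them, we obtain $\|(\Id-\Pi_j)\partial_e\bF_i^S\|^2\lesssim\|\partial_e(\bF_i^S-\bF_j^S)\|^2$. Multiply by $w_i$, average over $e$ and use \eqref{wall}. This gives
\begin{equation}\label{two}
\E_e\|L_i^e(\Id-\Pi_j)H\|^2\lesssim d_i^S+d_j^S.
\end{equation}
Operators that belong to different agents commute, so by \eqref{proj},
$$L_i^eH-L_jH=(\Id-L_j)L_i^e(\Id-\Pi_j)H-(\Id-L_i^e)L_j(\Id-\Pi_i)H.$$
By \eqref{wall} and \eqref{two}, it follows that
\begin{equation}\label{agree}
\E_e\|L_i^eH-L_jH\|^2\lesssim d_i^S+d_j^S.
\end{equation}

Choose $k\in S$ with the smallest $d_k^S$ and set $\Gamma^S=L_kH$. For $i\in S\setminus\{k\}$, \eqref{agree} gives $\E_e\|L_i^eH-\Gamma^S\|^2\lesssim d_i^S$. For $i=k$, compare both $L_k^eH$ and $L_kH$ with $L_jH$ for some other $j\in S$; this gives the bound $d_j^S$. Moreover, by \eqref{two},
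$$\|(\Id-\Pi)\Gamma^S\|^2\leq\sum_{i\in S\setminus\{k\}}\|L_k(\Id-\Pi_i)H\|^2\lesssim\sum_{i\in S}d_i^S.$$
Let $\Gamma=\sum_{|S|\geq2}\Gamma^S$. Then $r_i(e)$ is the sum of the orthogonal terms $L_i^eF_{i,b}^S-\Gamma^S$ over all $S\ni i$ with $|S|\geq2$. Replacing $F_{i,b}^S$ by $F_b^S$ causes a mean square error $\lesssim d_i^S$. Summing over $i$ and $S$ proves the lemma.
\end{proof}

Note that for $e,e'\in W_i$,
\begin{equation}\label{diff}
w_i\Var_y\big(\pi_i(e,y)-\pi_i(e',y)\big)=\|r_i(e)-r_i(e')\|^2.
\end{equation}

Part (b) of the following lemma is the main step. Roughly, if some agents have substantial influence on the choice between $a$ and $b$, and their swaps work equally well wherever the pair is ranked, then other alternatives are almost never chosen.

\begin{lemma}\label{key}
(a) $\varepsilon\lesssim\delta+\kappa_p$.

(b) Let $p$ be free for all agents in $J$. For $j\in J$, let $W_j^*$ contain at least half of the edges of $W_j$. With $e$ uniform in $W_j^*$, $e'$ uniform in $W_j$ and $y$ uniform, all independent, define
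$$\eta=\sum_{j\in J}w_j\Pr[\pi_j(e,y)>\pi_j(e',y)],\qquad V=\sum_{S\cap J\neq\emptyset}\ \max_{j\in S\cap J}\ \E_{e\in W_j^*}\big\|(\sigma_j\pi_j(e,\cdot))^S\big\|^2.$$
Then $\kappa_pV\lesssim\delta+\eta$.
\end{lemma}

\begin{proof}
Draw independently $e_i'\in W_i$ for all $i$, and $e_j\in W_j^*$ for $j\in J$, all uniformly. Put $e_i=e_i'$ for $i\notin J$. Define
$$A_i=\sigma_i\pi_i(e_i,\cdot),\qquad A_i'=\sigma_i\min\{\pi_i(e_i,\cdot),\pi_i(e_i',\cdot)\},\qquad\Phi=\Gamma+\sum_i\alpha_i(e_i)\sigma_i,$$
$$\rho=\delta+\|\Phi-\Pi\Phi\|^2+\sum_i\|A_i-Q_i\Phi\|^2+\sum_i\|A_i-A_i'\|^2.$$
We have $\Phi-\Pi\Phi=\Gamma-\Pi\Gamma$ and $A_i-Q_i\Phi=r_i(e_i)$. By Lemma \ref{structure}, the mean of $\rho$ over the edges is $\lesssim\delta+\eta$. Since $\Pi A_i$ is $\sigma_i$ times a nonnegative function,
$${\cal E}(\Pi\Phi)\leq\sum_i\|Q_i\Pi\Phi-\Pi A_i\|^2\leq\rho.$$
By Lemma \ref{directed}, there is an increasing function $G$ of $s$ with $\|\Phi-G\|^2\lesssim\rho$.

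\emph{1. We prove (a).} Take $J=\emptyset$, and let $i\in S$. On an edge $e\notin W_i$ of agent $i$ we have $|\partial_eF_{i,b}^S|^2\leq\sum_{c\notin p}|\partial_eF_{i,c}^S|^2$. By Lemma \ref{poincare}, \eqref{wall} and \eqref{proj},
$$\E_e\|F_{i,b}^S-L_i^eF_{i,b}^S\|^2\lesssim\|(\Id-\Pi_i)F_{i,b}^S\|^2\lesssim d_i^S+\sum_{c\notin p}\|F_c^S\|^2.$$
Also $L_i^{e_i}F_{i,b}^S=\Phi^S+r_i(e_i)^S$. Choose one $i$ in each nonempty $S$ and sum over $S$. For some choice of the edges, we obtain $\|F_b-\E F_b-G\|^2\lesssim\delta+\kappa_p$. The rule that selects $b$ if $\E F_b+G\geq1/2$, and $a$ otherwise, is SP because $G$ is increasing. It differs from $f$ with probability $\lesssim\delta+\kappa_p$.

\emph{2. We replace $G$ by an integer-valued function.} For $T\subseteq N$, obtain $R'$ from $R$ by redrawing the rankings of the agents in $T$. Let $R^{(i)}=(R_1',\dots,R_i',R_{i+1},\dots,R_n)$. For a function $\varphi$ and a family of functions $B=(B_i)_i$, put
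$$\Delta_T\varphi=\varphi(R)-\varphi(R'),\qquad\cS_T(B)=\sum_{i\in T}\big(B_i(R^{(i-1)})-B_i(R^{(i)})\big).$$
If all $B_i$ equal $\varphi$, then $\cS_T(B)=\Delta_T\varphi$. Replacing $B_i$ by $Q_iB_i$ does not change $\cS_T(B)$. The terms $Q_iB_i(R^{(i)})$ are martingale differences in increasing order of $i$, and the terms $Q_iB_i(R^{(i-1)})$ are martingale differences in decreasing order. Hence\footnote{Splitting a sum into a forward and a backward martingale is a device of Lyons and Zheng \cite{LZ}. Computing covariances along such paths, as in step 3, is familiar from Chatterjee \cite{Cha}.}
\begin{equation}\label{path}
\E\,\cS_T(B)^2\leq4\sum_i\|B_i\|^2.
\end{equation}
In particular, $\E(\cS_T(A)-\Delta_T\Phi)^2\lesssim\rho$, and the same holds with $G$ in place of $\Phi$.

The variable $\cS_T(A)$ is integer-valued. Taking $T=N$ and fixing a suitable $R'$, we find a constant $g_0$ such that the mean square distance of $G-g_0$ from the integers is $\lesssim\rho$. Let $K$ be $G-g_0$ rounded to the nearest integer. Then, for every $T$,
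\begin{equation}\label{round}
\E(\cS_T(A)-\Delta_TK)^2\lesssim\rho.
\end{equation}

From now on, fix $(e_j)_{j\in J}$. Let $\bar\rho$ be the average of $\rho$ over $(e_i')_i$, and let $\bar K$ be the average of $K-\E K$. Thus $\bar K$ is an increasing function of $s$ with mean zero.

\emph{3. We show that $\bar K$ nearly takes values in an interval of length $1-\kappa_p$.} Let $h$ be an increasing function of $s$ that does not depend on $(e_i')_i$, and let $B_i=F_{i,b}-A_i'$. Consider the $i$-th term of $\E[h(R)\cS_N(B)]$, conditional on all rankings except $R_i$ and $R_i'$. It is zero if $p$ is not free for $i$. Otherwise it equals
$$w_i\,\partial_ih\,\big(\E[B_i(R_i,y)\mid s_i=1]-\E[B_i(R_i,y)\mid s_i=0]\big),$$
where $y$ is the subprofile of the other agents in $R^{(i)}$. The contribution of $F_{i,b}$ to the bracket is at least $\E_e\pi_i(e,y)$, by Lemma \ref{xyz}. The amount subtracted for $A_i'$ is at most $\pi_i(e_i',y)$. So, after averaging over $(e_i')_i$, we have $\E[h(R)\cS_N(B)]\geq0$.

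By \eqref{path} and \eqref{round}, $\cS_N(B)=\Delta_NF_b-\Delta_NK+Z$ with $\E Z^2\lesssim\bar\rho$, where expectations now include $(e_i')_i$. The variable $Z$ is integer-valued, so also $\E|Z|\lesssim\bar\rho$. The same argument applies to $B_i=-F_{i,a}-A_i'$, with an error $Z'$ that obeys the same bounds. We conclude that
$$\Cov(\bar K,h)\leq\Cov(F_b,h)+\E[hZ],\qquad\Cov(\bar K,h)\leq-\Cov(F_a,h)+\E[hZ'].$$
For $h\geq0$, the second inequality implies $\E[(\bar K-\E F_a)h]\leq\E[h|Z'|]$. Take for $h$ first the indicator of $\bar K>\E F_a$ and then the function $(\bar K-\E F_a)_+$. This shows that the mean and the mean square of $(\bar K-\E F_a)_+$ are both $\lesssim\bar\rho$. For $h\leq0$, the first inequality gives in the same way these bounds for $(-\bar K-\E F_b)_+$. So the distance $\xi$ of $\bar K$ from the interval $[-\E F_b,\E F_a]$ satisfies $\E\xi+\E\xi^2\lesssim\bar\rho$. This interval has length $1-\kappa_p$.

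\emph{4. We prove (b).} The integer-valued variable $D=\cS_J(A)$ does not depend on $(e_i')_i$. Since $D-\Delta_JK$ is integer-valued, \eqref{round} bounds its mean absolute value as well as its mean square. By averaging, both bounds hold for $D-\Delta_J\bar K$. Therefore
$$|D|\leq1-\kappa_p+Y,\qquad Y=\xi(R)+\xi(R')+|D-\Delta_J\bar K|,\qquad\E Y+\E Y^2\lesssim\bar\rho.$$
If $|D|=1$, then $Y\geq\kappa_p$. If $|D|\geq2$, then $Y\geq|D|/2$. Hence $\kappa_p\E D^2\leq\E Y+4\E Y^2\lesssim\bar\rho$. On the other hand, for every choice of the edges,
$$\sum_{S\cap J\neq\emptyset}\max_{j\in S\cap J}\|A_j^S\|^2\leq2\Var_J\Phi+2\rho=\E(\Delta_J\Phi)^2+2\rho\lesssim\E D^2+\rho.$$
Multiply by $\kappa_p$ and average over all the edges. The mean of the left-hand side is at least $\kappa_pV$, which proves (b).
\end{proof}

\bigskip
{\it PART 2: Decisive edges}

Let $\beta=1/(64m^3)$. An edge $e$ of agent $i$ is \emph{decisive} if $\alpha_i(e)\geq1-\beta$, where $\alpha_i$ refers to the pair that $e$ swaps. For a pair $p$ and $I\subseteq N$, define
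$$\nu_p(I)=\sum_{i\in I}\frac{\text{number of decisive edges of $i$ that swap $p$}}{|\cR_i|},\qquad\nu(I)=\sum_p\nu_p(I).$$

\begin{lemma}\label{influence}
Suppose that $\kappa=\min_p\kappa_p>0$. For all $x\in X$ and $I\subseteq N$,
$$\Var_IF_x\lesssim\frac\delta\kappa+\sum_{p\ni x}\nu_p(I).$$
\end{lemma}

\begin{proof}
For a pair $p$, let $J_p$ consist of the agents for whom $p$ is free and at least half of the wall is not decisive. For $j\in J_p$, let $W_j^*$ be the set of edges of the wall that are not decisive. Take $e\in W_j^*$ and $e'\in W_j$. The difference $\pi_j(e,y)-\pi_j(e',y)$ equals 1 with some probability $t\leq\alpha_j(e)<1-\beta$, and is at most 0 otherwise. Its variance is thus at least $t(1-t)\geq\beta t$. By \eqref{diff} and Lemma \ref{structure}, the quantity $\eta$ in Lemma \ref{key} is $\lesssim\delta$. So the corresponding quantity $V$, which we call $V_p$, satisfies $V_p\lesssim\delta/\kappa$.

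For each $S$ that meets $I$, choose one $i\in S\cap I$. By Lemma \ref{poincare},
$$\|F_x^S\|^2\lesssim d_i^S+\frac1{|\cR_i|}\sum_{p\ni x}\ \sum_{e\text{ swaps }p}\|\partial_eF_{i,x}^S\|^2.$$
Sum this over $S$, and fix $p\ni x$. In the notation of Part 1, $w_i\|\partial_eF_{i,x}^S\|^2=\|(\sigma_i\pi_i(e,\cdot))^S\|^2$. By \eqref{wall}, the terms with $i\in J_p$ and $e\in W_i^*$ therefore contribute at most $2V_p$. For each agent, the number of remaining edges of the wall is at most twice the number of decisive ones, and each edge satisfies $\sum_S\|\partial_eF_{i,x}^S\|^2\leq1$. These terms contribute at most $2\nu_p(I)$.
\end{proof}

For $Y\subseteq X$, write $F_Y=\sum_{x\in Y}F_x$. A ranking $R_i$ \emph{blocks} $Y$ if $\Pr_y[f_i(R_i,y)\in Y]\leq1/(4m)$.

\begin{lemma}\label{block}
If $\Pr[f\in Y]\geq1/(2m)$, then $\sum_{i\in I}\Pr[R_i\text{ blocks }Y]\leq32m^2(\Var_IF_Y+\delta)$.
\end{lemma}

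\begin{proof}
At a blocking ranking, $\Pr[f_i\in Y\mid R_i]$ differs from $\E F_Y$ by at least $1/(4m)$. The mean square of this difference is at most $2\|F_Y^{\{i\}}\|^2+2\Pr[f\neq f_i]$. Sum over $i\in I$.
\end{proof}

Every decisive edge has an endpoint that blocks $\{a\}$, because one of the two swapped alternatives differs from $a$. So if $\Pr[f=a]\geq1/m$, then
\begin{equation}\label{nua}
\nu(I)\lesssim\Var_IF_a+\delta.
\end{equation}

\begin{lemma}\label{parties}
Suppose that $\delta\leq1/(4m)$ and $\Pr[f=a]\geq1/m$. For every pair $p=\{a,b\}$ and all disjoint $I,J\subseteq N$,
$$\nu_p(J)\sum_{q\neq p}\nu_q(I)\lesssim\delta.$$
\end{lemma}

\begin{proof}
We may assume that every $j\in J$ has a decisive edge that swaps $p$. We will fix further comparisons for these agents, so that Lemma \ref{key} applies to their entire walls. Define
$$U_j=\{d\notin p:\Pr_y[d\in O_j(y)]\geq1-\beta\},\qquad\cR_j'=\{R_j\in\cR_j:a\,P_j\,d\text{ for all }d\in U_j\}.$$
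If some $d\in U_j$ is above the pair at $e\in W_j$, then $\alpha_j(e)\leq\beta$. So the decisive edges of $W_j$ lie in $\cR_j'$. In particular, $\cR_j'$ is a nonempty non-conditional domain in which $p$ is free. Let $\cD'$ be the subdomain in which each $j\in J$ is restricted to $\cR_j'$. Primes now mark quantities computed on $\cD'$ for the restrictions of $f$ and of the $f_i$.

\emph{1. The subdomain is large.} If $R_j\notin\cR_j'$, then $\Pr_y[f_j(R_j,y)=a]\leq\beta$, so $R_j$ blocks $\{a\}$. By Lemma \ref{block}, $\sum_j\Pr[R_j\notin\cR_j']\leq16m^2$. Hence
$$\Pr[f=a,\ R\notin\cD']\leq\delta+16m^2\beta\leq\frac1{2m}.$$
It follows that $\Pr[f=a,\ R\in\cD']\geq1/(2m)$. Thus passing to $\cD'$ multiplies probabilities by at most $2m$. In particular, $\delta'\leq2m\delta$. Also $\Pr'[f\in p]\geq1/(2m)$.

\emph{2. We bound $\kappa_p'$ and $V'$ from below.} A decisive edge of $i\in I$ that swaps a pair $q\neq p$ has an endpoint at which $f_i\in p$ with probability at most $\beta$. On $\cD'$ this probability is at most $2m\beta\leq1/(4m)$. Lemma \ref{block}, applied on $\cD'$ with $Y=p$, gives
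\begin{equation}\label{kap}
\sum_{q\neq p}\nu_q(I)\lesssim\kappa_p'+\delta.
\end{equation}
We apply Lemma \ref{key}(b) on $\cD'$ with $W_j^*=W_j'$. A decisive edge of $W_j$ has $\alpha_j'(e)\geq1-2m\beta\geq1/2$. Keeping only the singletons $S$ and using \eqref{wall}, we obtain
\begin{equation}\label{vee}
V'\geq\sum_{j\in J}w_j'\,\E_{e\in W_j'}\alpha_j'(e)^2\geq\nu_p(J)/8.
\end{equation}

\emph{3. We show that $\eta'\lesssim\delta$.} Merging $a$ and $b$ into one object identifies $W_j'$ with a non-conditional domain on $m-1$ objects. Write $e\sim e'$ if two of its elements differ by an adjacent swap. Apply Lemma \ref{poincare} to $e\mapsto\pi_j(e,y)$ on this domain, and use \eqref{wall} and step 1. This gives
$$\eta'\lesssim\sum_{j\in J}\frac1{|\cR_j|}\sum_{e\sim e'}\Pr_y[\pi_j(e,y)\neq\pi_j(e',y)],$$
where $y$ has the original distribution. If $e\sim e'$, the sets of alternatives above the pair at $e$ and $e'$ either coincide or differ by a single alternative $d$. In the first case the two functions agree. In the second case $d\notin U_j$, and they agree whenever $d\notin O_j(y)$, which has probability more than $\beta$. The variance of their difference is thus at least $\beta$ times the probability that they differ. By \eqref{diff}, \eqref{wall} and Lemma \ref{structure},
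$$\eta'\lesssim\sum_{j\in J}\frac1{w_j|\cR_j|}\sum_{e\in W_j}\|r_j(e)\|^2\lesssim\delta.$$

Lemma \ref{key}(b) and \eqref{vee} now give $\kappa_p'\nu_p(J)\lesssim\delta$. Since $\nu_p(J)\lesssim1$ by \eqref{nua}, multiplying \eqref{kap} by $\nu_p(J)$ completes the proof.
\end{proof}

\bigskip
{\it PART 3: Completion of the proof}

We may assume that $\varepsilon>0$. Put $\theta=\delta/\varepsilon\geq\delta$, and suppose by contradiction that $\theta\leq\varepsilon/m^{C_0}$ for a sufficiently large absolute constant $C_0$. None of the implicit constants below depends on $C_0$. Let $a$ be a most likely outcome of $f$.

By Lemma \ref{key}(a), $\kappa_p\gtrsim\varepsilon$ for all $p$. Lemma \ref{influence} thus yields, for all $x$ and $I$,
\begin{equation}\label{main}
\Var_IF_x\lesssim\theta+\sum_{p\ni x}\nu_p(I).
\end{equation}

\emph{1. Two disjoint groups have many decisive edges.} Fix $i$ and let $y$ be independent of $R$. For every value of $y$, the rule $R\mapsto f_i(R_i,y)$ is dictatorial. Hence
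$$\varepsilon\leq\Pr[f(R)\neq f_i(R_i,y)]\leq\delta+\sum_x\Var_{N\setminus\{i\}}F_x.$$
By \eqref{main}, $\nu(N\setminus\{i\})\gtrsim\varepsilon$ for every $i$. Assign the agents one at a time to two groups, always to the group with the smaller value of $\nu$. The final values differ by at most $\max_i\nu(\{i\})$. We obtain a partition $N=I\cup J$ with $\nu(I)\gtrsim\varepsilon$ and $\nu(J)\gtrsim\varepsilon$.

\emph{2. Almost all decisive edges swap the same pair.} By \eqref{nua} and \eqref{main},
$$\varepsilon\lesssim\nu(J)\lesssim\theta+\sum_{p\ni a}\nu_p(J).$$
So there is a pair $p\ni a$ with $\nu_p(J)\gtrsim\varepsilon$. Lemma \ref{parties} gives $\sum_{q\neq p}\nu_q(I)\lesssim\theta$. Since $\nu(I)\gtrsim\varepsilon$, it follows that $\nu_p(I)\gtrsim\varepsilon$. Lemma \ref{parties}, with the roles of $I$ and $J$ exchanged, then gives $\sum_{q\neq p}\nu_q(J)\lesssim\theta$.

\emph{3. The rule nearly has range $p$.} Let $x\notin p$. By \eqref{main} with $N$ in place of $I$, and by step 2, $\Var F_x\lesssim\theta$. As $x\neq a$, we have $\Pr[f=x]\leq1/2$, and so $\Pr[f=x]\lesssim\theta$. Hence $\varepsilon\lesssim\kappa_p\lesssim\theta$, which is impossible if $C_0$ is large enough.

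Therefore $\varepsilon^2\lesssim\delta\lesssim M(f)$, and the theorem is proved.\hfill$\square$

\section*{Calculations of the examples}

{\bf Example \ref{ex1}.} Each alternative is selected with probability at least $2^{-k-1}$, which bounds the distance from the rules of range at most 2. The rule selects $a$ with probability at least $3/4$. A dictatorship of range at least 2 selects $a$ with probability at most $1/2$, so it is at distance at least $1/4$. No agent of the second group can manipulate. An agent of the first group can do so only if her $k-1$ colleagues prefer $b$ to $a$ and the whole second group prefers $c$ to $a$. This has probability $2\cdot4^{-k}$.

{\bf Example \ref{ex2}.} Agent 2 cannot manipulate, and agent 1 can do so only if $a$ is inserted between $b$ and $c$, which has probability $1/m$. With probability $1/2$ the outcome is $a$ regardless of agent 1. With probability $1/2-1/m\geq1/4$ the outcome is the choice of agent 1. So each of $a$, $b$ and $c$ is selected with probability at least $1/8$, and $f$ is at distance at least $1/8$ from every rule that depends on one agent only.

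{\bf Example \ref{ex3}.} There are $(m-1)!$ rankings with $b$ immediately above $c$, and at most $m^2$ others. Manipulation requires one of the latter. Conditional on the former, the outcome is equally likely to be $a$ or the choice of agent 1, so $f$ is at distance at least $1/4$ from every rule that has range 2 or depends on one agent only. This gives both bounds.

Now take an SP rule with at least three outcomes, and let $O$ and $O'$ be the option sets of agent 2 under the two rankings of agent 1. A change in the report of agent 1 can only move the outcome between $b$ and $c$. Since agent 2 can rank any alternative first, $O$ and $O'$ agree outside $\{b,c\}$, and so they share some $d\notin\{b,c\}$. If $x\in\{b,c\}$ belonged to only one of them, then at a ranking that begins with $x,d$, agent 1 would move the outcome between $x$ and $d$. Hence $O=O'$, and agent 2 is a dictator.

\end{document}
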